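# A barrier proof of the stationary Stefan limit for the Giacomin–Lebowitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Presutti and Tsagkarogiannis constructed current-carrying stationary solutions of the one-dimensional Giacomin–Lebowitz equation below the critical temperature. They showed that these solutions converge to the solution of a stationary Stefan problem. Their proof uses two iteration schemes and a detailed spectral analysis. We give a short, self-contained proof: two translates of an explicit profile bound an invariant set, and Schauder's theorem gives the solution. The argument is the same for every position of the interface.

## 1. The theorem

Fix $\beta>1$ and an even probability density $J\in C^1(\mathbb R)$ supported in $[-1,1]$. We do not assume that $J$ is monotone on $[0,1]$. For $|s|<1$ put
$$\chi(s)=\beta(1-s^2),\qquad g(s)=\beta^{-1}\operatorname{artanh}s,\qquad\text{so that } g'=1/\chi .$$
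The function $g$ is strictly convex and unbounded on $[0,1)$, with $g(0)=0$ and $g'(0)=1/\beta<1$. It therefore has a unique positive fixed point $m_\beta$, and $g'(m_\beta)>1$.

**The mesoscopic problem.** The data are a current $j\ne0$, an interval $[-\ell,\ell]$, and an interface position $x_0\in(-\ell,\ell)$. We put the origin at the interface and work on
$$\Lambda=\varepsilon^{-1}[-\ell-x_0,\ \ell-x_0].$$
Let $\pi:\mathbb R\to\Lambda$ fold the line onto $\Lambda$ by repeated reflection at the endpoints. The Neumann convolution, written $J^{\rm neum}*m$ in [DPT], is $J_\Lambda m=J*(m\circ\pi)$. The stationary problem studied in [DPT] for the equation of [GL] is
$$m=\tanh(\beta J_\Lambda m+\beta h),\qquad h(x)=-\varepsilon j\int_0^x\frac{dy}{\chi(m(y))},\qquad x\in\Lambda. \tag{1}$$
It is invariant under $(m,h,j)\mapsto(-m,-h,-j)$, so **we assume $j<0$ throughout**.

**The Stefan problem.** The macroscopic magnetization $u$ and field $k$ satisfy, for $r\neq0$,
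$$k=g(u)-u,\qquad |u|\ge m_\beta,\qquad k(r)=|j|\int_0^r\frac{ds}{\chi(u(s))}. \tag{2}$$
Differentiating gives $(1-\chi(u))u'=|j|$, with $u(0\pm)=\pm m_\beta$. So the maximal solution is odd and is determined by
$$\int_{m_\beta}^{u(r)}(1-\chi(s))\,ds=|j|r,\qquad 0<r<\ell_j:=\frac1{|j|}\int_{m_\beta}^1(1-\chi(s))\,ds .$$
We set $u(0)=k(0)=\operatorname{sgn}0=0$. On compact subintervals of $(-\ell_j,\ell_j)$, the functions $k$ and $u-m_\beta\operatorname{sgn}$ are Lipschitz and strictly increasing, and $|u|$ is bounded away from $1$.

**The instanton.** The following fact is classical; see [DOPT] and [P, Chapter 8]. A short proof is included in the Appendix.

**Lemma 1.** *There are an odd nondecreasing function $\bar m\in C^1(\mathbb R)$ and constants $a,C>0$ such that*
$$g(\bar m)=J*\bar m,\qquad 0\le m_\beta-\bar m(x)\le Ce^{-ax}\quad(x\ge0). \tag{3}$$

Fix such an $\bar m$. From now on, constants (including those implied by $O(\cdot)$) are independent of $\varepsilon$ and of the space variable.

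**Theorem.** *Let $|x_0|<\ell$ and $\ell+|x_0|<\ell_j$. For all sufficiently small $\varepsilon>0$, problem (1) has a $C^1$ solution $(h,m)$, odd if $x_0=0$, with the following properties.*

*(a) For all $x\in\Lambda$,*
$$|h(x)-k(\varepsilon x)|\le C\varepsilon,\qquad |m(x)-u(\varepsilon x)|\le C\big(\varepsilon+e^{-a|x|}\big).$$

*(b) Both $h$ and $m$ are strictly increasing.*

*(c) For all $x\in\Lambda$,*
$$\big|m(x)-u(\varepsilon x)-\big(\bar m(x)-m_\beta\operatorname{sgn}x\big)\big|\le C\varepsilon .$$

## 2. Previous work and what is new

The theorem contains the main result of De Masi, Presutti and Tsagkarogiannis [DPT]: their Theorem 2.1 ($x_0=0$) and Theorem 2.2 ($x_0\ne0$). Two points in those statements need comment.

* The condition $\ell+|x_0|<\ell_j$ says that the Stefan solution exists on the whole closed interval. For $x_0=0$ it is the hypothesis of their Theorem 2.1. For $x_0\neq0$ it is the assumption made at the start of their Section 4.
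* Convergence is stated there "in sup-norm". For $h$ this is (a). A continuous $m$ cannot converge uniformly to the discontinuous $u$. What [DPT] prove is that $m$ is uniformly within $O(\varepsilon\log\varepsilon^{-1})$ of a profile obtained by gluing the instanton to $u(\varepsilon\,\cdot)$. Part (a) gives uniform convergence to $u$ outside a layer of macroscopic width $O(\varepsilon\log\varepsilon^{-1})$. Part (c) gives the uniform estimate through the layer as well.

**Known proofs.** The only proof I know is the original one, which occupies Sections 3–4 and seven appendices of [DPT]. For $x_0=0$ it inverts the linearized operator on odd functions, using the spectral gap of the instanton. It then solves for $m$ in terms of $h$ by an auxiliary flow, and iterates. For $x_0\ne0$ the linearized operator has an eigenvalue of order $\varepsilon$. That case requires asymptotics for this eigenvalue and its eigenfunction, exponentially weighted norms, and a second iteration.

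Boccagna later treated related Dirichlet problems, in one phase [B1] and for antisymmetric metastable data [B2], also by linearization and iteration. De Masi, Olla and Presutti [DOP] obtained stationary Stefan limits for different models, whose invariant measures are explicit.

**The new argument.** The field in (1) has slope at least $\varepsilon|j|/\beta$. Translating an approximate solution by $K$ therefore gains a margin $K\varepsilon|j|/\beta$, which absorbs any $O(\varepsilon)$ error once the constant $K$ is large. The field does not depend monotonically on $m$, but Lemma 3 shows that the margin survives.

Existence and convergence then follow, for all $x_0$ at once, in Section 3. No spectral information is needed. The only outside tools in the paper are the Arzelà–Ascoli theorem and Schauder's theorem: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

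The conclusions are also slightly stronger. The error is $O(\varepsilon)$. For $x_0\neq0$, the profile is monotone and $h$ vanishes exactly at the prescribed point, rather than at a nearby one. We do not treat uniqueness, which [DPT] leave open, or their separate Theorem 2.3 on metastable profiles.

The idea of combining the instanton with the Stefan solution comes from [DPT]. The use of translated fronts as barriers goes back to Fife and McLeod [FM]. Section 4 uses the sliding method of Berestycki and Nirenberg [BN].

## 3. Existence and convergence

Put $\eta=\varepsilon|j|$ and
$$H[f](x)=\eta\int_0^x g'(f(y))\,dy .$$
Problem (1) reads $g(m)=J_\Lambda m+H[m]$, with $h=H[m]$.

Fix $\ell'$ with $\ell+|x_0|<\ell'<\ell_j$. For small $\varepsilon$, the interval $I=\varepsilon^{-1}[-\ell',\ell']$ contains every point within distance $\varepsilon^{-1/2}+1$ of $\Lambda$. On $I$ define
$$w(x)=u(\varepsilon x)-m_\beta\operatorname{sgn}x,\qquad M=\bar m+w,$$
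and write $M_t=M(\cdot+t)$. The function $w$ is odd and has Lipschitz constant $O(\varepsilon)$. The profile $M$ is odd, continuous and strictly increasing, and
$$|M|\le b:=u(\ell')<1,\qquad |M(x)-u(\varepsilon x)|\le Ce^{-a|x|}. \tag{4}$$
In Sections 3–5 we evaluate $g$ only on $[-b,b]$, where its derivatives are bounded.

**Lemma 2 (approximate solution).** *On $I$ we have $H[M](x)=k(\varepsilon x)+O(\varepsilon)$. Moreover, there is $C_0>0$ such that*
$$\big|g(M_t(x))-J_\Lambda M_t(x)-H[M](x+t)\big|\le C_0\varepsilon\qquad(x\in\Lambda,\ |t|\le\varepsilon^{-1/2}). \tag{5}$$

*Proof.* By (2) and (4),
$$H[M](x)-k(\varepsilon x)=\eta\int_0^x\big[g'(M(y))-g'(u(\varepsilon y))\big]dy=O(\varepsilon).$$

Next, at points $x$ with $[x-1,x+1]\subset I$, we have $J*M=g(\bar m)+w+O(\varepsilon)$. For $x>0$ we also have $k(\varepsilon x)=g(m_\beta+w)-g(m_\beta)-w$. Hence
$$g(M(x))-J*M(x)-k(\varepsilon x)=\int_0^{w(x)}\big[g'(\bar m(x)+s)-g'(m_\beta+s)\big]ds+O(\varepsilon).$$
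The integral is $O(\varepsilon xe^{-ax})=O(\varepsilon)$. By oddness, the left side is $O(\varepsilon)$ for $x\le0$ too.

Finally, for $x\in\Lambda$,
$$J_\Lambda M_t(x)-J*M(x+t)=\int J(x-y)\big[M(\pi(y)+t)-M(y+t)\big]dy .$$
Only points $y\notin\Lambda$ within distance $1$ of an endpoint contribute. For these, the two arguments of $M$ differ by at most $2$ and are at distance of order $\varepsilon^{-1}$ from the origin. The bracket is therefore $O(\varepsilon)$, by (3) and the Lipschitz bound on $w$. Together these estimates give (5). ∎

Now fix
$$K=\beta C_0/|j|,\qquad\text{so that}\qquad \eta K/\beta=C_0\varepsilon,$$
and take $\varepsilon\le K^{-2}$. Let
$$X=\{f\in C(\Lambda):\ M_{-K}\le f\le M_K\}.$$
This set is closed and convex, and it contains $M|_\Lambda$.

**Lemma 3 (the margin).** *For $f\in X$ and $x\in\Lambda$,*
$$H[M](x-K)+\eta K/\beta\ \le\ H[f](x)\ \le\ H[M](x+K)-\eta K/\beta .$$

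*Proof.* Write $g'=1/\beta+\gamma$. Then $\gamma(s)$ is nonnegative, even, and increasing in $|s|$. The upper bound is equivalent to
$$\int_0^x\gamma(f)\le\int_{-K}^x\gamma(M_K). \tag{6}$$
There are three cases.

* Let $x\ge0$. For $y\in[0,x]$ we have $M(y-K)\ge M(-y-K)=-M_K(y)$, so $|f(y)|\le M_K(y)$. This gives (6).
* Let $-K\le x\le0$. The left side of (6) is nonpositive and the right side is nonnegative.
* Let $x\le-K$. On $[x,-K]$ we have $f\le M_K\le0$. Hence $\int_x^0\gamma(f)\ge\int_x^{-K}\gamma(M_K)$, which is (6).

The lower bound follows by applying the same argument to $-f(-\,\cdot)$ on $-\Lambda$. ∎

**Proof of existence and of (a).** For $f\in X$ define
$$Tf=\tanh\big(\beta J_\Lambda f+\beta H[f]\big).$$
The operator $J_\Lambda$ preserves order, so Lemma 3 and (5) give
$$g(Tf)=J_\Lambda f+H[f]\le J_\Lambda M_K+H[M](\cdot+K)-C_0\varepsilon\le g(M_K).$$
Thus $Tf\le M_K$. In the same way $Tf\ge M_{-K}$, so $T$ maps $X$ into itself.

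The map $T$ is continuous, and
$$|(Tf)'|\le\beta\big(\|J'\|_{L^1}+\eta g'(b)\big),$$
so $T(X)$ is relatively compact. Schauder's theorem gives a fixed point $m\in X$. With $h=H[m]$, this is a $C^1$ solution of (1), and it is smooth if $J$ is. If $x_0=0$, then $T$ preserves oddness, and we apply Schauder's theorem to the odd elements of $X$.

Lemmas 2 and 3 and the Lipschitz continuity of $k$ give $h(x)=k(\varepsilon x)+O(\varepsilon)$. Both $m$ and $M$ lie between $M_{-K}$ and $M_K$, so
$$|m(x)-M(x)|\le M(x+K)-M(x-K)\le C\big(\varepsilon+e^{-a|x|}\big).$$
Together with (4), this proves (a). ∎

## 4. Monotonicity

We have $h'=\eta g'(m)>0$ on $\Lambda$, so only $m$ needs an argument.

Extend $m$ and $h$ to $\mathbb R$ by composing with $\pi$, and keep the same names. Since $J$ is even, $g(m)=J*m+h$ holds on all of $\mathbb R$. Away from the reflection points, differentiation gives
$$m'=\chi(m)\,J*m'+\eta\,\pi'. \tag{7}$$
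The extended $m'$ is odd about each endpoint, so positivity of $J$ does not directly give $m'>0$. We treat the endpoints first.

**Step 1: $m$ is strictly increasing within distance $2K+1$ of each endpoint of $\Lambda$.**

By the symmetry $m\mapsto-m(-\,\cdot)$, $\Lambda\mapsto-\Lambda$, it suffices to treat the right endpoint $L=(\ell-x_0)/\varepsilon$. Put
$$p=\chi(m(L)),\qquad \sigma(y)=\operatorname{sgn}(L-y),\qquad \rho(y)=\varepsilon(1+|y-L|).$$
By (a), $m(L)>m_\beta$ for small $\varepsilon$, so $0<p<\chi(m_\beta)<1$. On $\mathbb R$ we have
$$m-m(L)=O(\rho),\qquad \pi'-\sigma=O(\rho).$$
Indeed, for $|y-L|\le L/2$ the first bound follows from (a), and $\pi'=\sigma$. For all other $y$, $\rho$ is bounded below by a positive constant, so both bounds are trivial.

It follows that $\chi(m)-p=O(\rho)$ and $J*m'=J'*(m-m(L))=O(\rho)$. Thus (7) becomes
$$m'=p\,J*m'+\eta\sigma+E,\qquad E=O(\rho^2).$$
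Since $m'$ is bounded and $p<1$, repeated substitution gives
$$m'=\sum_{n\ge0}p^n\,J^{*n}*(\eta\sigma+E),$$
where $J^{*n}$ is the $n$-fold convolution and $J^{*0}=\delta_0$.

Let $L-2K-1\le x<L$. Then $\sigma(x)=1$. For $n\ge1$, the evenness of $J^{*n}$ gives
$$J^{*n}*\sigma(x)=\int_{|z|<L-x}J^{*n}(z)\,dz\ge0 .$$
Since $J^{*n}$ is supported in $[-n,n]$, we conclude that
$$m'(x)\ge\varepsilon|j|-C\varepsilon^2\sum_{n\ge0}\chi(m_\beta)^n(2K+2+n)^2>0$$
for small $\varepsilon$.

**Step 2: sliding.**

Suppose that $m$ is not strictly increasing on $\Lambda$. By compactness, choose $x<y$ in $\Lambda$ with $m(x)\ge m(y)$ and with $y-x$ maximal. Then
$$M(y-K)\le m(y)\le m(x)\le M(x+K),$$
so $y-x\le2K$. By Step 1, $[x-1,y+1]\subset\Lambda$.

For $-1\le s<s'\le1$, maximality gives $m(x+s)<m(y+s')$. Let $s'\downarrow s$ and integrate against $J(s)$ to get $J*m(x)\le J*m(y)$. Since $h(x)<h(y)$, equation (1) gives $m(x)<m(y)$. This contradiction proves (b). ∎

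## 5. The estimate inside the layer

It remains to prove (c), which says that $m=M+O(\varepsilon)$ on $\Lambda$.

**Step 1: $m=M_t+O(\varepsilon)$ for some $|t|\le K$.**

Fix $R>K$ with $\kappa:=g'(\bar m(R-K))>1$. Since $m\in X$, the intermediate value theorem gives $t\in[-K,K]$ such that $f=M_t-m$ has minimum $0$ on $[-R,R]$. Let $x_*\in[-R,R]$ be a zero of $f$.

Subtracting (1) from (5), and using (a) and Lemma 2, we get
$$qf=J_\Lambda f+O(\varepsilon)\quad\text{on }\Lambda,\qquad q=\int_0^1g'(m+sf)\,ds. \tag{8}$$
Here $1/\beta\le q\le Q:=g'(b)$. For $|x|\ge R$, the values $m(x)$ and $M_t(x)$ have the same sign and modulus at least $\bar m(R-K)$, so $q(x)\ge\kappa$.

If $\min_\Lambda f<0$, the minimum is attained outside $[-R,R]$. Evaluating (8) there gives $(\kappa-1)|\min_\Lambda f|\le C\varepsilon$. Therefore $F=f-\min_\Lambda f$ is nonnegative, equals $f+O(\varepsilon)$, and satisfies $qF=J_\Lambda F+O(\varepsilon)$.

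In particular $F(x_*)=O(\varepsilon)$ and $J_\Lambda F\le QF+C\varepsilon$. Applying this inequality $n$ times gives
$$(J_\Lambda^nF)(x_*)\le C_n\varepsilon .$$
The function $J*J$ is positive near $0$. We can therefore fix an even $n$ such that $J^{*n}$ has a positive lower bound on $[-2R-1,2R+1]$. For small $\varepsilon$ the endpoints of $\Lambda$ are at distance more than $n$ from $x_*$, so
$$\int_{-R-1}^{R+1}F=O(\varepsilon).$$
Hence $J_\Lambda F=O(\varepsilon)$ on $[-R,R]$, and so $F=O(\varepsilon)$ there. If $F$ attains its maximum outside $[-R,R]$, its equation gives $(\kappa-1)\max F\le C\varepsilon$. In either case $f=O(\varepsilon)$ on $\Lambda$.

**Step 2: $t=O(\varepsilon)$.**

Use the extensions of $m$ and $h$ from Section 4, and put
$$\mu=\bar m(\cdot+t),\qquad v=m-\mu,\qquad G(x)=\int_0^xg'(\bar m),\qquad \omega(x)=\varepsilon(1+|x|).$$
On $\mathbb R$ we have
$$v=O(\omega),\qquad h(x)=\eta\,[G(x+t)-G(t)]+O(\omega^2).$$
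On $\Lambda$ these bounds follow from Step 1 and $h=H[m]$. Outside $\Lambda$ they hold because $\omega$ is bounded below there, $v$ and $h$ are bounded, and $G$ is Lipschitz.

Expanding $g(m)-g(\mu)-J*v=h$ now gives
$$g'(\mu)v-J*v=\eta\,[G(x+t)-G(t)]+O(\omega^2).$$
Multiply by $\mu'$ and integrate over $\mathbb R$. The function $\mu'$ is nonnegative, and by (3) it has mass $2m_\beta$ and bounded second moment. The left side integrates to zero, because $g'(\mu)\mu'=J*\mu'$ and $J$ is even. Also $\int G\,\bar m'=0$ by parity. What remains is
$$2m_\beta\,\eta\,G(t)=O(\varepsilon^2).$$
Since $|G(t)|\ge|t|/\beta$, we get $t=O(\varepsilon)$. Finally, $M$ is Lipschitz uniformly in $\varepsilon$, because $|\bar m'|\le\beta\|J'\|_{L^1}$. So $M_t=M+O(\varepsilon)$, which proves (c). ∎

## Appendix. Proof of Lemma 1

For $n\ge2$, consider the continuous odd nondecreasing functions $f:[-n,n]\to[-m_\beta,m_\beta]$, extended by $m_\beta\operatorname{sgn}x$ for $|x|>n$. The map $f\mapsto\tanh(\beta J*f)|_{[-n,n]}$ is continuous and preserves this closed convex set. Its values have Lipschitz constant at most $\beta\|J'\|_{L^1}$. By Schauder's theorem it has a fixed point $f=f_n$.

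On $[0,\infty)$ we have $J*f\le g(f)\le f$. Since $\int yJ(y)\,dy=0$, it follows that
$$\int_0^\infty\big(f-g(f)\big)\le\int_0^\infty(f-J*f)=\int J(y)\Big(\int_0^yf-ym_\beta\Big)dy\le f(1). \tag{9}$$
We claim that $f(1)>0$. Otherwise (9) forces $f$ to take only the values $0$ and $m_\beta$ on $[0,n]$, so $f=0$ there by continuity. But then $g(f(n))=J*f(n)=m_\beta/2$, a contradiction.

Since $g'(0)<1<g'(m_\beta)$, there is $c>0$ with $s-g(s)\ge cs(m_\beta-s)$ on $[0,m_\beta]$. Insert this in (9), use $f\ge f(1)$ on $[1,\infty)$, and divide by $f(1)$:
$$\int_1^\infty(m_\beta-f_n)\le1/c .$$
A subsequence of $(f_n)$ converges locally uniformly to an odd nondecreasing solution $\bar m$ of $g(\bar m)=J*\bar m$. This solution is $C^1$ because $J$ is. By Fatou's lemma it obeys the same integral bound, so $D=m_\beta-\bar m$ decreases to $0$ at $+\infty$.

Choose $x_1\ge0$ with $\lambda:=g'(\bar m(x_1))>1$. For $x\ge x_1$,
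$$\lambda D(x)\le g(m_\beta)-g(\bar m(x))=J*D(x)\le D(x-1).$$
This gives (3) with $a=\log\lambda$. ∎

## References

[B1] R. Boccagna, *Fick's law in non-local evolution equations*, arXiv:1710.04410.

[B2] R. Boccagna, *Stationary currents in long-range interacting magnetic systems*, arXiv:1911.07564.

[BN] H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[DOP] A. De Masi, S. Olla and E. Presutti, *A note on Fick's law with phase transitions*, arXiv:1812.05799.

[DOPT] A. De Masi, E. Orlandi, E. Presutti and L. Triolo, *Stability of the interface in a model of phase separation*, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 1013–1022.

[DPT] A. De Masi, E. Presutti and D. Tsagkarogiannis, *Fourier law, phase transitions and the stationary Stefan problem*, Arch. Ration. Mech. Anal. 201 (2011), 681–725; arXiv:1009.4652. Numbering refers to the arXiv version.

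[FM] P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977), 335–361.

[GL] G. Giacomin and J. L. Lebowitz, *Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits*, J. Stat. Phys. 87 (1997), 37–61.

[P] E. Presutti, *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics*, Springer, 2009.
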